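# Ultimate performance of non-common-view clock comparisons with ACES

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Atomic Clock Ensemble in Space (ACES) compares clocks on different continents by carrying time between them on an orbiting flywheel clock. The published forecast is a fractional frequency uncertainty of $1\times10^{-17}$ after about 5 days.

We determine the best performance that any analysis of such data can reach in a long campaign. For any network of stations and any continuous flywheel noise spectrum bounded above and away from zero, the least variance after a time $T$ is asymptotically $12R/T^3$. The constant $R$ is an effective resistance fixed by the orbit and the noise. When slow noise of the links and ground clocks is added, one set of weights stays within 10% of the least uncertainty at all levels of that noise.

For the Japan–California baseline we give an explicit estimator with a finite-time bound valid for every initial orbit phase. With the published clock stabilities and the white link noise used in earlier ACES forecasts, it reaches $9\times10^{-18}$ in 3.1 days and $1\times10^{-18}$ in 16 days. The flywheel needs no accuracy and only has to run for about two hours a day. We also quantify the long-term link stability that these figures require.

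## 1. The ACES clock network

ACES [1, 2] connects ground clocks through a payload on the International Space Station (ISS). The payload holds the caesium clock PHARAO, the hydrogen maser SHM and the two-way microwave link MWL. When two stations see the ISS together, the onboard clock cancels from their comparison. Stations on different continents see it at different times, and the time error accumulated in between enters the result. Cacciapuoti et al. [1] expect such non-common-view comparisons to reach $1\times10^{-17}$ in about 5 days. Extrapolated as $1/T$, this gives $1\times10^{-18}$ in 50 days.

Several analyses are related to this problem. Savalle et al. [3] applied generalized least squares to the space-to-ground redshift test. Liu and Li [4] studied time comparisons through a space station with observations at different epochs. The closest work is that of Lachmann et al. [5], who simulate European stations. In non-common view they fit a line to the data of each station and subtract the slopes. A recent survey [6] lists a space clock with $10^{-18}$ inaccuracy and $10^{-15}/\sqrt\tau$ instability as the requirement for comparing $10^{-18}$ ground clocks without common view. To our knowledge, the best performance attainable with a given flywheel and orbit has not been determined.

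We determine it in Sec. 3, where we also bound the loss incurred by subtracting slopes. Section 4 treats one intercontinental baseline in finite time. It shows that, in a campaign of two to three weeks, a flywheel about 100 times noisier than that of [6] is compatible with $10^{-18}$.

Some of our tools are classical. Trend estimation in uninterrupted stationary noise goes back to Grenander [7], and frequency weights for power-law noise are discussed in [8, 9, 10]. The link between synchronization errors and effective resistance in a finite network is due to Karp et al. [11]. The duality between potentials and currents is the Dirichlet–Thomson principle [12]. The estimator of Sec. 4 adapts the drift-cancelling ABAB sequence familiar from precision weighing. What is new here is the exact limit for a coloured flywheel on an orbital pass schedule, and the resulting performance bounds for ACES.

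## 2. The flywheel and the links

We consider a circular orbit and $m\ge2$ stations, two of which, $A$ and $B$, are to be compared. Let $u$ be the argument of latitude of the satellite. Let $\theta$ be the longitude of $A$, measured eastwards from the ascending node. The pair $\xi=(u,\theta)$ moves on a torus as
$$\xi(t)=\xi_0+t\nu,\qquad \nu=(\omega_o,\omega_d).$$
In Secs. 2 and 3 the ratio $\kappa=\omega_d/\omega_o$ is irrational. Station $j$ sees the satellite when $\xi\in\Gamma_j$, a non-empty open set whose boundary has zero area. The sets may overlap.

We write $\langle F\rangle$ for the mean of $F$ over the torus, $F_k$ ($k\in\mathbb Z^2$) for its Fourier coefficients, and $\partial=\nu\cdot\nabla$. By Weyl's equidistribution theorem, for Riemann-integrable $p$ and $F$,
$$\frac1T\int_0^{zT}p(t/T)\,F(\xi(t))\,dt\;\longrightarrow\;\langle F\rangle\int_0^z p\qquad\text{uniformly in } z\in[0,1].\tag{1}$$
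Also, for every non-empty open set there are $\tau_0,\tau_1>0$ such that every stretch of trajectory of duration $\tau_0$ spends at least $\tau_1$ in that set.

After the known relativistic, tidal and propagation corrections, station $j$ records during its passes in $[0,T]$
$$Z_j(t)=a_j+y_jt-x(t)+e_j(t).\tag{2}$$
The offsets $a_j$ and frequencies $y_j$ are unknown, and we want $y_A-y_B$. The ground clocks run without interruption, and carrier cycles are resolved from pass to pass.

The noises are independent and Gaussian. The link noise $e_j$ is white with two-sided density $N_j>0$, so its time variance is $N_j/\tau$. The flywheel time error $x$ has an unknown offset and rate. Its frequency noise has a continuous two-sided density $s(\Omega)$ with $0<s_{\min}\le s\le s_{\max}$.

White frequency noise of Allan variance $q/\tau$ corresponds to $s=q$. The best filtered combination of PHARAO and SHM has $s=s_Ps_H/(s_P+s_H)$. It satisfies our assumption even though the maser has flicker noise.

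A linear estimator has the form $\sum_j\int w_jZ_j\,dt$, where $w_j$ vanishes outside the passes over station $j$. Put $c_A=1$, $c_B=-1$ and $c_j=0$ otherwise. The estimator is unbiased if and only if
$$\int w_j\,dt=0,\qquad\int t\,w_j\,dt=c_j\qquad\text{for all }j.\tag{3}$$
The flywheel offset and rate then cancel as well. The function $W(t)=\sum_j\int_0^tw_j$ vanishes outside $[0,T]$. Integration by parts gives the variance
$$\operatorname{Var}(w)=\int s(\Omega)|\widehat W(\Omega)|^2\frac{d\Omega}{2\pi}+\sum_jN_j\int w_j^2\,dt.\tag{4}$$

Let $V_T$ be the infimum of (4) under (3). In a Gaussian linear model this is also the least variance of all unbiased estimators. It is also the least worst-case mean square error of all estimators, linear or not [13].

## 3. The best attainable uncertainty

Let $\mathcal H$ be the space of real functions $U$ on the torus with $U$ and $\partial U$ square integrable. For $U\in\mathcal H$ and $v\in\mathbb R^m$ define
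$$\mathcal E(U,v)=\sum_k\frac{(k\cdot\nu)^2|U_k|^2}{s(k\cdot\nu)}+\sum_j\frac{\langle 1_{\Gamma_j}(U-v_j)^2\rangle}{N_j},\qquad \frac1R=G=\inf_{U,\;v_A-v_B=1}\mathcal E(U,v).\tag{5}$$
In electrical terms, the stations are electrodes at potentials $v_j$, the flywheel is a conductor, and the links are contact resistances.

**Theorem 1.** *For every initial phase $\xi_0$, we have $0<R<\infty$ and*
$$\lim_{T\to\infty}T^3V_T=12R.\tag{6}$$

The exponent is therefore the same as in common view, however long the dead time. The flywheel enters only through its noise at the combination frequencies $k\cdot\nu$.

The proof uses the following limit. Let $\mu\ge0$ be bounded and continuous, let $p\in L^2(\mathbb R)$, and let $F$ be continuous on the torus. Put $F_T(t)=p(t/T)F(\xi(t))$. Then
$$\frac1T\int\mu\,|\widehat{F_T}|^2\frac{d\Omega}{2\pi}\;\longrightarrow\;\|p\|_2^2\sum_k\mu(k\cdot\nu)|F_k|^2.\tag{7}$$

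To see this, first let $F$ be a trigonometric polynomial, so that
$$\widehat{F_T}(\Omega)=T\sum_kF_k\,e^{ik\cdot\xi_0}\,\hat p\big(T(\Omega-k\cdot\nu)\big).$$
The diagonal terms give the right side of (7) by dominated convergence. A cross term is bounded by a constant times $\int|\hat p(z)\,\hat p(z+T(k-k')\cdot\nu)|\,dz$. This tends to zero because $(k-k')\cdot\nu\ne0$. Finally, replacing $F$ by $F'$ changes the square root of either side by at most $(\sup\mu)^{1/2}\|p\|_2\sup|F-F'|$. Uniform approximation then gives (7) for continuous $F$.

*Proof of Theorem 1.*

**Step 1: lower bound.** Take a trigonometric polynomial $U$ and a vector $v$ with $v_A-v_B=1$. Put $g(t)=(t-T/2)\,U(\xi(t))$ on $[0,T]$. For any weights satisfying (3),
$$1=\sum_jv_j\int (t-T/2)\,w_j\,dt=-\int_0^TW\dot g\,dt+\sum_j\int w_j\,(t-T/2)(v_j-U)\,dt.$$
The Cauchy–Schwarz inequality gives $1\le\operatorname{Var}(w)\,Q_T$, where
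$$Q_T=\int\frac{|\widehat{1_{[0,T]}\dot g}|^2}{s}\frac{d\Omega}{2\pi}+\sum_j\frac1{N_j}\int_0^T1_{\Gamma_j}(t-T/2)^2(U-v_j)^2dt.$$
Here $\dot g=(t-T/2)\,\partial U+U$, and the last term has squared norm $O(T)$. By (7) and (1), $Q_T/T^3\to\mathcal E(U,v)/12$. Trigonometric polynomials are dense in $\mathcal H$, so $\liminf T^3V_T\ge12/G$.

**Step 2: existence of a minimizer.** Adding a constant to $U$ and to all $v_j$ leaves $\mathcal E$ unchanged, so we fix $v_A=1$ and $v_B=0$. For $0\le t\le\tau_0$,
$$U(\xi)^2\le2U(\xi+t\nu)^2+2\tau_0\int_0^{\tau_0}\partial U(\xi+t'\nu)^2dt'.$$
Average this over the times $t$ spent in $\Gamma_B$, and then over $\xi$. The result is
$$\langle U^2\rangle\le\frac{2\tau_0}{\tau_1}\langle1_{\Gamma_B}U^2\rangle+2\tau_0^2\langle(\partial U)^2\rangle.$$
A bound on $\mathcal E$ therefore bounds $U$ in $\mathcal H$, and then bounds each $v_j$. By weak compactness the infimum is attained. It is positive, because $\mathcal E=0$ would force $U$ to be constant and $v_A=v_B$.

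Now shrink each $\Gamma_j$ to the set $\Gamma_j^\epsilon$ of points farther than $\epsilon$ from its complement. Let $\mathcal E_\epsilon$ and $G_\epsilon\le G$ be the corresponding energy and minimum. For small $\epsilon$ the minimizers are uniformly bounded, so they have a weak limit point $(U,v)$ as $\epsilon\to0$. For each fixed $\epsilon'$, weak lower semicontinuity gives $\mathcal E_{\epsilon'}(U,v)\le\lim G_\epsilon$. Letting $\epsilon'\to0$ shows that $G_\epsilon\to G$.

**Step 3: optimal currents.** Let $(U,v)$ minimize $\mathcal E_\epsilon$, and set
$$J_j=\frac{1_{\Gamma_j^\epsilon}(v_j-U)}{N_jG_\epsilon},\qquad\Phi_k=-\frac{i(k\cdot\nu)U_k}{s(k\cdot\nu)\,G_\epsilon}.$$
Stationarity in $U$ gives $\partial\Phi=\sum_jJ_j$, and hence $\sum_j\langle J_j\rangle=0$. Stationarity in $v_j$ gives $\langle J_j\rangle=0$ for $j\ne A,B$. Substituting these relations in $\mathcal E_\epsilon=G_\epsilon$ gives $\sum_jv_j\langle J_j\rangle=1$. Therefore
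$$\partial\Phi=\sum_jJ_j,\quad\langle\Phi\rangle=0,\quad\langle J_j\rangle=c_j,\quad\sum_ks(k\cdot\nu)|\Phi_k|^2+\sum_jN_j\langle J_j^2\rangle\le\frac1{G_\epsilon}.\tag{8}$$
Convolve $\Phi$ and the $J_j$ with a smooth probability density of radius $\epsilon/2$. This preserves (8), since no Fourier coefficient grows in modulus. The functions are now smooth, and $J_j$ is supported in $\Gamma_j$.

**Step 4: an estimator.** Choose a smooth $p$ supported in $(0,1)$ with $\int p=0$ and $\int zp=1$. Put
$$w_j(t)=T^{-2}\,p(t/T)\,J_j(\xi(t)).\tag{9}$$
Integrating by parts and using (1) with $\langle\Phi\rangle=0$, we obtain
$$W(t)=T^{-2}\big[p(t/T)\,\Phi(\xi(t))+o(1)\big]\quad\text{uniformly on }[0,T].\tag{10}$$
By (1), $T\int w_j\to0$ and $\int tw_j\to c_j$. We make these conditions exact with two small corrections.

First, for each $j\neq B$, build weights like (9) for the pair $(j,B)$. Use two profiles, with $(\int p,\int zp)=(1,0)$ and $(0,1)$. The matrix of their moments $(T\int w_{j'},\int tw_{j'})_{j'\ne B}$ tends to the identity. Adding them with coefficients $o(1)$ therefore makes (3) exact at every station except $B$.

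All these weights obey (10), so the errors left at $B$ are
$$\sum_j\int w_j=W(T)=o(T^{-2}),\qquad\sum_j\int tw_j=TW(T)-\int_0^T W=o(T^{-1}).$$
Second, remove these errors by adding constant weights, each of integral $o(T^{-2})$, on the data of $B$ in $[0,\tau_0]$ and in $[T-\tau_0,T]$.

The two corrections change $w_j$ and $W$ by $o(T^{-2})$ uniformly. Equations (4), (7) and (8) now give $\limsup T^3V_T\le\|p\|_2^2/G_\epsilon$. Let $\epsilon\to0$, and let $p$ tend in $L^2$ to $12(z-\frac12)$, whose squared norm is 12. This proves (6). ∎

For a white flywheel, $R$ can be read from a list of passes. Consider two stations whose passes are separated by a positive minimum time. Let $s=q$, $N_j=N$ and $\ell=\sqrt{N/q}$. Call two consecutive passes over different stations a *handover*. If their durations are $D_1$ and $D_2$ and the dead time is $\Delta$, put
$$r^-=q\Big[\Delta+\ell\tanh\frac{D_1}{2\ell}+\ell\tanh\frac{D_2}{2\ell}\Big].$$
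Define $r^+$ in the same way with $\coth$ in place of $\tanh$.

**Corollary.** *The conductance $1/R$ lies between the sums of $1/r^+$ and of $1/r^-$ over all handovers, taken per unit time.*

*Proof.* By the ergodic theorem, $\mathcal E$ is the time average of $\dot U^2/q+\sum_j1_{\Gamma_j}(U-v_j)^2/N$ along almost every trajectory. Cut the trajectory at the middle of each pass. Imposing $U=v_j$ at the cuts can only raise the minimum, and allowing jumps there can only lower it.

On a half pass of length $h$, the minimizer $U-v_j$ is a hyperbolic sine in the first case and a hyperbolic cosine in the second. The resistances are $q\ell\tanh(h/\ell)$ and $q\ell\coth(h/\ell)$ respectively. They add in series with the resistance $q\Delta$ of the gap. Pieces that join two passes over the same station cost nothing. ∎

For ACES $\ell$ is about a minute, so the two bounds nearly coincide except for grazing passes. The information comes mainly from the shortest handovers.

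Real terminals and ground clocks also have slow noise. Add to $Z_A$ and $Z_B$ independent flicker phase noise of one-sided density $b_j/f$, whose time deviation is $1.06\sqrt{b_j}$. Add also white frequency noise of Allan variance $d_j/\tau$. Put $b=b_A+b_B$ and $d=d_A+d_B$.

**Theorem 2.** *For every $\epsilon>0$ there is a $T_0$, independent of the $b_j$ and $d_j$, such that for $T\ge T_0$*
$$(1-\epsilon)\frac{12R}{T^3}+\frac{8b}{T^2}+\frac dT\;\le\;V_T\;\le\;(1+\epsilon)\Big[\frac{12R}{T^3}+\frac{9b}{T^2}+\frac{6d}{5T}\Big].\tag{11}$$
*The upper bound is met by weights that do not depend on the $b_j$ and $d_j$. The last two terms of the lower bound hold for every $T$, even in uninterrupted common view.*

The two sides differ asymptotically by at most a factor $\sqrt{6/5}<1.10$ in standard deviation. Within that factor, the whole cost of the dead time is in the $T^{-3}$ term.

*Proof.* Let $W_j=\int_0^tw_j$. For $j=A,B$, the new noises add $b_j\mathcal L(w_j)+d_j\int W_j^2$ to (4), where
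$$\mathcal L(w)=\int_0^\infty|\hat w|^2\frac{d\Omega}{\Omega}=-\iint w(t)w(t')\ln|t-t'|\,dt\,dt'.$$

For the lower bound we treat each term separately. Theorem 1 handles (4). Conditions (3) give $|\int W_j|=1$, so $\int W_j^2\ge1/T$.

For the flicker term, rescale $[0,T]$ to $[-1,1]$. The density $z/\sqrt{1-z^2}$ has logarithmic potential $\pi z$ and energy $\pi^2/2$. Cauchy–Schwarz for the form $\mathcal L$ then gives $\mathcal L(w_j)\ge2(\int zw_j)^2=8/T^2$.

For the upper bound we use the weights of Step 4. By (1),
$$TW_j(t)=c_j\int_0^{t/T}p+o(1),\qquad T\hat w_j(z/T)\to c_j\hat p(z).$$
The first relation gives $T\int W_j^2\to\int_0^1(\int_0^zp)^2dz$.

We also have $|\hat w_j(\Omega)|\le|\Omega|\int|W_j|=O(|\Omega|)$. Dominated convergence therefore applies to the part $\Omega<C/T$ of $T^2\mathcal L(w_j)$. The remaining part is at most $\pi T^3\|w_j\|_2^2/C=O(1/C)$. Hence $T^2\mathcal L(w_j)\to\mathcal L(p)$.

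Both limits are continuous in $p\in L^2[0,1]$. At $p=12(z-\frac12)$ they equal $6/5$ and $9$. The variance is linear in $b_j$ and $d_j$, so $T_0$ does not depend on them. ∎

The method of Step 1 also bounds the estimator of [5], which subtracts the least-squares slopes of the pass means. Let $\zeta_j$ be the long-run mean of $e^{i\theta}$ over the passes of station $j$, with equal weight per pass. Take $g=(t-T/2)\cos(\theta-\chi)$ with $\chi=\arg(\zeta_A-\zeta_B)$.

For the weights of that estimator, $-\int W\dot g=\sum_j\int w_jg\to|\zeta_A-\zeta_B|$. By (7), the first term of $Q_T$ is asymptotic to $T^3\omega_d^2/(24\,s(\omega_d))$. Cauchy–Schwarz gives
$$\liminf T^3\operatorname{Var}_{\rm slopes}\ge12R_{\rm slopes},\qquad R_{\rm slopes}=\frac{2\,s(\omega_d)\,|\zeta_A-\zeta_B|^2}{\omega_d^2}.\tag{12}$$
This is small for neighbouring stations, such as those in [5]. Between continents it is large, because the flywheel must then bridge the hours between the two daily groups of passes.

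## 4. The NICT–JPL comparison

We now turn to finite times. Station $A$ is NICT ($35.7^\circ$N, $139.6^\circ$E) and station $B$ is JPL ($34.4^\circ$N, $117.7^\circ$W), with coordinates from [3].

We take a spherical Earth and a circular orbit of altitude 420 km, inclination $I=51.6^\circ$ and nodal period $P=5574$ s. The angle $\theta$ advances by $23.61^\circ$ per orbit, so $\kappa=0.06558$. One cycle of $\theta$ lasts $D=P/\kappa=84\,991$ s. With the $5^\circ$ elevation mask of [3], a station sees the ISS when the sub-satellite point is within $\psi=15.8^\circ$ of it.

The noise levels are as follows.

- **PHARAO** has Allan variance $q_P/\tau$ with $q_P=1.21\times10^{-26}$ s. This is the in-orbit stability $1.1\times10^{-13}/\sqrt\tau$ expected in [1].
- **SHM** has Allan variance $q_H/\tau+\sigma_F^2$ with $q_H=4.0\times10^{-27}$ s and a flicker floor $\sigma_F=1\times10^{-15}$. This curve lies on or above the values measured in [1] from 10 s to $10^4$ s. A linear frequency drift is allowed.
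- **Each link** has $N=4.8\times10^{-23}\ \mathrm{s}^3$, that is 0.4 ps at 300 s, as in [3].

We treat the two clock noises as independent. In the PHARAO evaluation mode the maser runs freely and the difference of the two clocks is recorded [1]. The flywheel $x=\frac23x_H+\frac13x_P$ can therefore be formed in post-processing.

**Theorem 3.** *In this model, for every initial orbit phase and every $n\ge2$, there is an unbiased estimator of $y_A-y_B$ whose data span at most $(n-1)D+1.3\times10^4$ s and whose standard deviation satisfies*
$$\sigma_y\le\frac{\sqrt r}{\sqrt n\,\big[D\sqrt{(n^2-1)/12}-P/2\big]}.\tag{13}$$
*Here $r=2.67\ \mathrm{ps}^2$ with both clocks and $r=7.31\ \mathrm{ps}^2$ with PHARAO alone. The estimator is unaffected by a flywheel offset, rate and linear frequency drift, even if these change from one cycle to the next. It is also unaffected by any flywheel frequency perturbation that is a fixed periodic function of $u$.*

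*Proof.*

**Visibility.** Let $\theta_0$ be the value of $\theta$ at the ascending node of a given orbit. At argument $u$ the satellite has latitude $\varphi$, with $\sin\varphi=\sin I\sin u$. Its longitude from the node is $\Lambda=\arg(\cos u+i\cos I\sin u)$. A station of latitude $\varphi_j$ sees it if
$$|\theta_0+\lambda_j+\kappa u-\Lambda|\le\arccos\frac{\cos\psi-\sin\varphi\sin\varphi_j}{\cos\varphi\cos\varphi_j},\tag{14}$$
where $\lambda_A=0$ and $\lambda_B=102.7^\circ$. Table 1 evaluates (14) at the two ends of four windows, each $8^\circ$ long.

**Table 1.** Values of $\theta_0$ for which the ISS is visible at the ends of each window. All angles are in degrees.

| Window | Range of $u$ | $\theta_0$, start of window | $\theta_0$, end of window |
|---|---|---|---|
| $A_1$ | 36–44 | 6.1–37.8 | 9.2–47.0 |
| $B_1$ | 116–124 | 2.3–33.4 | 8.1–44.9 |
| $A_2$ | 57–65 | 21.0–59.0 | 32.2–65.5 |
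| $B_2$ | 137–145 | 19.5–57.0 | 28.2–60.4 |

Visibility at both ends implies visibility throughout a window. To see this, let $f(u)$ be the cosine of the angle between the station and the sub-satellite point. The latter is a uniform circular motion seen from a frame rotating at relative rate $\kappa$. Hence $|f'|\le1+\kappa$ and $f''\le-f+2\kappa+\kappa^2$. The first inequality keeps $f>0.8$ in the window, and the second then makes $f$ concave.

In every cycle exactly one orbit has $9.5^\circ\le\theta_0<33.11^\circ$. By Table 1, windows $A_1$ and $B_1$ are visible on that orbit. The next orbit has $33.11^\circ\le\theta_0<56.72^\circ$, so $A_2$ and $B_2$ are visible on it. We call these four windows a *block*.

**The block statistic.** The centres of $A_1,B_1,A_2,B_2$ lie at relative times $0,L,M,M+L$. Here $L=1238.7$ s ($80^\circ$) and $M=5899.2$ s ($381^\circ$). Each window lasts $\delta=123.9$ s, and the block lasts 7262 s. Let $\rho=L/M$, and let $\bar Z$ denote the mean over a window. For block $l$ form
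$$X_l=\frac{1-\rho}2\big(\bar Z_{A_1}-\bar Z_{B_2}\big)+\frac{1+\rho}2\big(\bar Z_{A_2}-\bar Z_{B_1}\big).\tag{15}$$

The weights of $A$ sum to 1 and those of $B$ to $-1$. Both sets have their centroid at the block centre $t_l$, which is at relative time $(M+L)/2$. Thus
$$\mathbb E X_l=a_A-a_B+(y_A-y_B)\,t_l.$$
The total weight is antisymmetric about $t_l$ and has zero first moment. It therefore annihilates every quadratic polynomial in $x$.

Our estimator is the least-squares slope of $X_l$ against $t_l$. A perturbation periodic in $u$ adds the same constant to all $X_l$ and leaves this slope unchanged.

**Variance of one block.** On the three gaps of a block, $W$ takes the values $(1-\rho)/2$, $-\rho$ and $(1-\rho)/2$. It varies linearly across the windows. The squares of the four weights sum to $1+\rho^2$. Therefore
$$\int W^2dt=\frac L2(1-\rho^2)-\frac\delta6(1+\rho^2)=570.5\ \mathrm s.$$
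White frequency noise thus contributes $6.903\ \mathrm{ps}^2$ for PHARAO and $2.282\ \mathrm{ps}^2$ for SHM. The links contribute $N(1+\rho^2)/\delta=0.405\ \mathrm{ps}^2$.

Flicker frequency noise has the generalized phase covariance $K(t)=\sigma_F^2t^2\ln|t|/(4\ln2)$ [14]. Averaging over a window multiplies the spectrum by a factor at most 1, so point samples give an upper bound. Summing $K$ over the pairs of window centres yields
$$\frac{\sigma_F^2M^2}{2\ln2}\Big[\frac{\rho^2(1-\rho^2)}2\ln\frac1\rho-\frac{(1-\rho^2)^2}4\ln(1-\rho^2)\Big]=1.084\ \mathrm{ps}^2.$$
With both clocks,
$$\operatorname{Var}X_l\le\tfrac49(2.282+1.084)+\tfrac19(6.903)+0.405=2.668\ \mathrm{ps}^2.$$
With PHARAO alone the variance is $7.308\ \mathrm{ps}^2$.

**Correlation between blocks.** Only the flicker noise correlates different blocks. The block weight annihilates quadratics, so its third antiderivative is supported in the block. That antiderivative has $L^1$ norm at most $2\,(3631\ \mathrm s)^3/6$.

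Blocks $l$ and $l'$ are separated by at least $7.2\times10^4\,|l-l'|$ s, and $|K^{(6)}(t)|=3\sigma_F^2/(t^4\ln2)$. Three integrations by parts in each variable bound their covariance by $4.2\times10^{-5}\,|l-l'|^{-4}\ \mathrm{ps}^2$. The off-diagonal terms in any row of the covariance matrix therefore sum in absolute value to less than $10^{-4}\ \mathrm{ps}^2$. The largest eigenvalue of that matrix is below $r$.

**Regression.** The slope has variance at most $r/S_n$, where $S_n=\sum_l(t_l-\bar t)^2$. By the choice of orbits, $t_l=t_*+lD+\epsilon_l$ with $0\le\epsilon_l<P$. The triangle inequality gives
$$\sqrt{S_n}\ge D\sqrt{n(n^2-1)/12}-\sqrt n\,P/2,$$
which proves (13). The data span at most $(n-1)D+P+7262$ s. ∎

The white link model leaves out slow delay variations, which [1] reports to be below 1 ps. Suppose each terminal adds an independent error of rms value $\eta$ to each $X_l$. If these errors are uncorrelated between blocks, $r$ becomes $r+2\eta^2$. Table 2 includes this case with $\eta=1$ ps.

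**Table 2.** Upper bounds (13) on the uncertainty of the NICT–JPL frequency comparison.

| Blocks | Span (days) | Both clocks | Both clocks, $\eta=1$ ps | PHARAO alone |
|---|---|---|---|---|
| 4 | 3.1 | $8.9\times10^{-18}$ | $1.2\times10^{-17}$ | $1.5\times10^{-17}$ |
| 5 | 4.1 | $6.3\times10^{-18}$ | $8.3\times10^{-18}$ | $1.1\times10^{-17}$ |
| 17 | 15.9 | $9.6\times10^{-19}$ | $1.3\times10^{-18}$ | $1.6\times10^{-18}$ |
| 20 | 18.9 | $7.5\times10^{-19}$ | $1.0\times10^{-18}$ | $1.3\times10^{-18}$ |
| 24 | 22.8 | $5.7\times10^{-19}$ | $7.6\times10^{-19}$ | $9.5\times10^{-19}$ |

If the terminal errors have arbitrary correlations in time, the added variance is at most $2\eta^2n/S_n$. At 16 days this is a standard deviation of at most $3.5\times10^{-18}$ per picosecond of $\eta$. Keeping it near $1\times10^{-18}$ is then assured for $\eta\le0.3$ ps.

Theorem 2 shows that a requirement of this kind cannot be avoided, even in common view. For example, a link with white frequency noise of $3\times10^{-14}$ at 1 s, the level listed for MWL in [5], would need about 200 days to reach $10^{-17}$ with any estimator. Our figures, like the 5 days of [1], rest on the much better link stability measured in [1].

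Letting $n\to\infty$ in (13) gives $R\le rD$. This is $6.3\times10^{-19}\ \mathrm s^3$ for PHARAO alone and $2.3\times10^{-19}\ \mathrm s^3$ for both clocks. The second bound also holds for the best filtered combination, whose spectrum lies below that of our fixed combination.

To compare with slope subtraction we need the $\zeta_j$ in (12). We only estimate them, neglecting the rotation of the Earth during a pass. A pass then occurs when
$$|\sin\varphi_j\cos I-\cos\varphi_j\sin I\sin(\theta+\lambda_j)|\le\sin\psi.$$
This places $\theta+\lambda_j$ in $[8^\circ,86^\circ]$ for NICT and in $[7^\circ,75^\circ]$ for JPL, or in the mirror images of these intervals about $90^\circ$. Uniform averaging gives $|\zeta_A|\approx0.68$ and $|\zeta_B|\approx0.62$, with phases $102.7^\circ$ apart. Hence $|\zeta_A-\zeta_B|^2\approx1.0$.

For PHARAO alone, $R_{\rm slopes}\approx4.5\times10^{-18}\ \mathrm s^3$. For the best combination of both clocks, $s(\omega_d)=9.0\times10^{-27}$ s and $R_{\rm slopes}\approx3.3\times10^{-18}\ \mathrm s^3$. With the same clocks and links, the block estimator thus lowers the long-run variance by factors of at least about 7 and 14. Slope subtraction would need about 40 days or more to reach $10^{-18}$.

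## 5. Conclusions

The least variance of a frequency comparison through an orbiting flywheel is asymptotically $12R/T^3$, with $R$ given by (5). No estimator improves on the exponent or on the constant. Slow noise of the terminals and ground clocks adds the two terms in (11), and these also limit common-view comparisons.

On the NICT–JPL baseline, four two-minute windows per day bring the uncertainty below $1\times10^{-17}$ in 3.1 days, compared with the published forecast of about 5 days. They reach $1\times10^{-18}$, equivalent to about 1 cm in height, in 16 days. With PHARAO alone this takes 23 days. The block estimator discards most of the data, so the optimum of Theorem 1 can only be better.

These are analytical results for a stated model and have not been tested on flight data. Theorems 1 and 2 are asymptotic and give no rate of convergence. Theorem 3 holds at finite time, but assumes a circular orbit, tracking down to $5^\circ$ elevation and continuously running ground clocks. The systematic uncertainties of those clocks must be added. The space-to-ground redshift test remains limited by the accuracy of PHARAO. For intercontinental comparisons at $10^{-18}$, the onboard clocks as characterized in [1] are sufficient, and the deciding factor is the long-term delay stability of the ground terminals.
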